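# Recognizing Trees with an α-Labeling Is NP-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** An α-labeling of a graph with $m$ edges gives its vertices distinct labels from $\{0,\dots,m\}$ so that the edge differences are $1,\dots,m$ and all edges cross a common threshold. Rosa introduced these labelings in 1967, together with graceful labelings. Every tree is conjectured to be graceful, but some trees have no α-labeling, and determining which trees have one is a long-standing problem.

We show that deciding whether a tree has an α-labeling is NP-complete, even for trees of diameter at most 6 and tree-depth at most 4. Hence these trees have no good characterization unless NP = coNP. Since diameter at most 4 is easy, only diameter 5 remains unclassified. The proof adapts the slot-forcing reduction that Egami et al. [MFCS 2025] gave for Telephone Broadcast.

## 1 Introduction

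A *graceful labeling* of a graph $G$ with $m$ edges is an injection $f\colon V(G)\to\{0,\dots,m\}$ for which the numbers $|f(u)-f(v)|$, $uv\in E(G)$, are exactly $1,\dots,m$. It is an *α-labeling* if, for some integer $\lambda$, every edge has one endpoint with label at most $\lambda$ and one with label greater than $\lambda$. For example, labeling a path by $0,m,1,m-1,\dots$ gives an α-labeling. The spider with three legs of length two is graceful but has no α-labeling.

Both notions are due to Rosa [15]. The threshold makes α-labelings especially useful in design theory: if $G$ has one, then $K_{2jm+1}$ decomposes cyclically into copies of $G$ for every $j\ge 1$ [15]. In this paper we study α-Labeling, the problem of deciding whether a given graph has such a labeling, with the emphasis on trees.

The Graceful Tree Conjecture predicts that for graceful labelings of trees the answer is always yes. For α-labelings, both answers occur infinitely often. Every caterpillar has an α-labeling, and no other tree of diameter at most 4 has one [15, 11]. Huang, Kotzig, and Rosa [11] also found parity obstructions.

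Rosa and Širáň [16] introduced the *α-size* of a tree. This is the largest number of distinct edge differences in a labeling by $\{0,\dots,m\}$ in which all edges cross a threshold. They showed that it is always at least about $5m/7$ and can be as small as about $5m/6$. Brinkmann et al. [5] searched systematically for trees with no α-labeling and studied their structure. Gallian's survey [9] lists many further families. No characterization has emerged from this work, and we know of no published hardness result for α-Labeling, even on general bipartite graphs.

**Our contribution.** We determine the complexity of the problem.

**Theorem 1.** α-Labeling *is NP-complete, even for trees of diameter at most 6 and tree-depth at most 4.*

A tree has an α-labeling exactly when its α-size is $m$, so computing the α-size is NP-hard on the same class. Moreover, unless NP = coNP, no system of efficiently checkable obstructions accounts for all trees without an α-labeling. Table 1 places the theorem among the neighboring cases.

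| Class of trees | Result | Reference |
|---|---|---|
| Diameter at most 4 | Polynomial time | [15, 11]; see Proposition 12 |
| Diameter at most 6, tree-depth at most 4 | NP-complete | Theorem 1 |
| Bounded vertex integrity | Not NP-hard unless P = NP | Proposition 13 |

*Table 1: The complexity of α-Labeling on trees.*

The plan of the reduction comes from Egami et al. [8], who proved that Telephone Broadcast is NP-complete on graphs of bounded tree-depth. They start from a numerical matching problem with distinct integers and view the rounds of a broadcast as slots. Stars of graded sizes are forced into all slots that encode no input number, and a count that is tight against a triangular number leaves no freedom. We use their starting problem, including its parity normalization, as well as the graded stars and the tight count.

Two obstacles arise in our setting. First, a large star in a broadcast has a deadline, whereas an α-labeling has no deadlines. We instead make a degree-weighted sum of labels equal to its least possible value, which sorts the stars by size. This requires controlling the label of one vertex of very large degree. Second, the leaves of the stars need labels and differences of their own, and every one of these must be used exactly once. We arrange the leaves along disjoint increasing sequences with prescribed steps.

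**Related work.** All trees of diameter at most 5 are graceful [10], and asymptotic forms of the Graceful Tree Conjecture have been proved by Adamaszek et al. [1] and by Letzter, Pokrovskiy, and Williams [13]. NP-hardness is known for some other problems with constraints on edge labels, including cordial labeling [6], graceful coloring [3], and harmonious coloring of trees [7]. None of these requires the differences to form a full interval. For later work on the parameterized complexity of broadcasting, see [4].

## 2 Preliminaries

We write $[x,y]$ for the set of integers from $x$ to $y$, and $[x]=[1,x]$. The *weight* of a vertex $v$ is $w(v)=\deg(v)-1$. A rooted tree with $d$ levels has tree-depth at most $d$.

Let $T$ be a tree with $m\ge1$ edges and color classes $U$ and $V$, so $m=|U|+|V|-1$. A *ranking* is a map $\rho$ that sends $U$ bijectively to $[0,|U|-1]$ and $V$ bijectively to $[0,|V|-1]$. The *slot* of an edge $uv$ is $\rho(u)+\rho(v)\in[0,m-1]$. A ranking is *perfect* if all slots are distinct, or equivalently if every slot in $[0,m-1]$ is used. The following reformulation is standard.

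**Lemma 2.** *A tree has an α-labeling if and only if it has a perfect ranking.*

*Proof.* An α-labeling $f$ of a tree uses all labels in $[0,m]$. Since the tree is connected, the threshold separates its two color classes. Replacing $f$ by $m-f$ if necessary, assume that $U$ receives the low labels. Put $\rho=f$ on $U$ and $\rho=m-f$ on $V$. This is a ranking, and the difference on an edge is $m$ minus its slot. The same formulas turn a perfect ranking into an α-labeling. ∎

The *reversal* of a ranking reverses the order in both classes. It replaces each slot $i$ by $m-1-i$, so it preserves perfectness.

We also use the rearrangement inequality in the following form. Suppose that items with nonnegative weights receive distinct nonnegative integer ranks. The sum of weight times rank is minimum exactly when the items of positive weight receive ranks $0,1,2,\dots$ in nonincreasing order of weight.

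Our reduction starts from the following problem.

> **Restricted Numerical Matching**
>
> *Input:* Sets $A,B,C$ of $n$ positive integers each, written in unary, with $\sum_{a\in A}a+\sum_{b\in B}b=\sum_{c\in C}c$. The elements of $A$ are even, and those of $B$ and $C$ are odd.
>
> *Question:* Is there a bijection $\varphi\colon A\to B$ with $\{a+\varphi(a):a\in A\}=C$?

This problem is NP-complete. Hulett, Will, and Woeginger [12] proved that Numerical Matching with Target Sums is strongly NP-complete when all integers are distinct. As observed in [8, Section 3], one obtains the parity conditions by doubling every number and then adding one to each element of $B$ and $C$.

## 3 NP-hardness for Trees of Diameter Six

Membership in NP is clear, so it remains to prove hardness.

**Overview.** The tree will contain stars with centers $u_0,u_1,\dots,u_{H-1}$ and strictly decreasing sizes. Suppose that $u_h$ is forced to have rank $h$. A vertex of rank $0$, the *blocker*, can then occupy a slot $h$ simply by being adjacent to $u_h$. We use it to occupy all relevant slots except a reserved set. A group of *selectors* competes for the reserved slots, and it can fit only by solving the matching instance.

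To force the ranks, we add a *hub* adjacent to almost all of $U$. Section 3.1 shows how such a vertex constrains a perfect ranking. Section 3.2 chooses the star sizes and finds room for their leaves. Section 3.3 builds the tree and proves that the two instances are equivalent.

### 3.1 Counting Slots Around a Hub

Fix a tree and a vertex $s\in V$. Let
$$M=|U|-1,\qquad k=|U\setminus N(s)|.$$
The weights in $V$ add up to $m-|V|=M$, and $w(s)=M-k$. Hence the weights in $V\setminus\{s\}$ add up to $k$.

Given a ranking $\rho$, put $\pi=\rho(s)$ and $q=|V|-1-\pi$. Call $v\in V$ *early* if $\rho(v)<\pi$ and *late* if $\rho(v)>\pi$, and let $d(v)=|\rho(v)-\pi|$. There are $\pi$ early vertices and $q$ late vertices. Call a slot *early* if it is below $\pi$, *late* if it is above $\pi+M$, and *central* otherwise. Reversal exchanges early and late, for both vertices and slots.

**Lemma 3.** *In a perfect ranking, exactly $k$ edges not incident with $s$ have central slots. Furthermore,*
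$$\sum_{x\in (U\cup V)\setminus\{s\}}w(x)\rho(x)=k\pi+qM, \tag{1}$$
$$\sum_{v\text{ early}}\ \sum_{u\in N(v)}\min\{d(v),\rho(u)\}=\sum_{v\text{ early}}w(v)d(v), \tag{2}$$
$$\sum_{v\text{ late}}\ \sum_{u\in N(v)}\min\{d(v),M-\rho(u)\}=\sum_{v\text{ late}}w(v)d(v). \tag{3}$$

*Proof.* There are $M+1$ central slots, and the edges at $s$ use $M+1-k$ of them. This proves the first statement.

Adding all slots gives $\sum_x\deg(x)\rho(x)=\binom m2$. Therefore
$$\sum_x w(x)\rho(x)=\binom m2-\binom{|U|}2-\binom{|V|}2=(|U|-1)(|V|-1)=M(\pi+q).$$
Subtracting $w(s)\rho(s)=(M-k)\pi$ yields (1).

For (2), add $\max\{\pi-i,0\}$ over the slots $i$ of all edges. Each slot occurs once, so the total is
$$1+\dots+\pi=\sum_{v\text{ early}}d(v).$$
An edge $uv$ with $v\in V$ contributes $d(v)-\min\{d(v),\rho(u)\}$ if $v$ is early, and $0$ otherwise. Comparing the two expressions gives (2). Applying (2) to the reversal gives (3). ∎

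Identity (1) is a form of the familiar degree-sum argument behind parity obstructions such as those of [11].

### 3.2 Star Sizes and Chains

Let $(A,B,C)$ be an instance of Restricted Numerical Matching. Let $t$ be the maximum of $A\cup B\cup C$ and a sufficiently large absolute constant. All constants hidden in asymptotic notation are absolute. Put
$$H=(2t+1)(t+2),\qquad \beta_j=(2t+1)(j+1)\quad\text{for } j\in[0,t],$$
and define
$$\begin{aligned}
X&=\{\beta_0+a: a\in A\}\ \cup\ \{\beta_j: j\in[t]\setminus B\},\\
R&=\{\beta_0+c: c\in C\}\ \cup\ \{\beta_j+j: j\in[t]\setminus B\},\\
D&=\{\beta_0+i: i\in[2t]\setminus C,\ i\text{ odd}\}\ \cup\ \{\beta_j+i: j\in[t]\setminus B,\ i\in[t]\setminus\{j\}\}.
\end{aligned}$$
The set $X$ will index the stars attached to selectors, $R$ will be the reserved slots, and $D$ will be blocked slots.

All three sets lie in $[t+1,H-1]$, and $|X|=|R|=t$. The set $D$ is disjoint from $R$. It is also disjoint from $X$, because the elements of $A$ are even.

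Set $k=t+|D|+H$, so that $H\le k\le 2H$. List the following two sets in increasing order:
$$D\cup R\cup[H,2H-1]=\{\sigma_1,\dots,\sigma_k\},\qquad D\cup X\cup[H,2H-1]=\{\eta_1,\dots,\eta_k\}.$$
Finally, let $N=H^4$ and $r=2Nk=\Theta(H^5)$, and put
$$\ell_h=H+1-h\quad\text{for } h\in[2,H-1],\qquad \ell_h=1\quad\text{for } h\in[H,2H+r-1].$$

A *chain* is a finite, strictly increasing sequence of integers. A *step* is a pair of consecutive terms, and its *length* is their difference. In the tree, a step from $y$ to $y+h$ will become a leaf of rank $y$ attached to $u_h$.

**Lemma 4.** *In time polynomial in $t$, one can compute integers $\ell_1$ and $p$ and $k$ pairwise disjoint chains with the following properties.*

1. *Chain $i$ starts at $\sigma_i$ and ends at $p+\eta_i$. All its terms other than the last are smaller than $p$.*
2. *For each $h\in[2H+r-1]$, exactly $\ell_h$ steps have length $h$, and no other lengths occur.*
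3. *We have $H\le\ell_1=O(H^4)$ and $kp=r^2/2+O(H^6)$. In particular, $p=\Theta(H^9)$.*

*Proof.* Define
$$\Lambda=\sum_{h=2}^{2H-1}h\ell_h=O(H^3),\qquad \delta_i=\Lambda+2H+\eta_i-\sigma_i,\qquad \ell_1=\sum_{i=1}^k\delta_i-\Lambda.$$
All $\sigma_i$ and $\eta_i$ lie in $[1,2H-1]$, so $\Lambda<\delta_i<\Lambda+4H\le N$. This gives the bounds on $\ell_1$.

For $j\in[2N]$, let $L_j=2H+(j-1)k$. The blocks $[L_j,L_j+k-1]$ partition $[2H,2H+r-1]$. Start chain $i$ at $\sigma_i$, and extend the chains in three phases. Below, a *common offset* is a number that does not depend on $i$.

- *Spreading.* In round $j=1,\dots,N$, chain $i$ takes a step of length $L_j+i-1$. After round $j$, its last term is $\sigma_i+ji$ plus a common offset.
- *Adjusting.* Chain $i$ advances by a total of $\delta_i$. Chain $k$ does so by taking all the required steps with lengths in $[2,2H-1]$, followed by $\delta_k-\Lambda$ steps of length one. The other chains use only steps of length one. The last term of chain $i$ is now $\eta_i+Ni$ plus a common offset.
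- *Contracting.* In round $j=N+1,\dots,2N$, chain $i$ takes a step of length $L_j+k-i$. After round $j$, its last term is $\eta_i+(2N-j)i$ plus a common offset.

Let $p$ be the final common offset. Property 2 holds by construction.

We check that the chains are disjoint. After every round, and after the adjusting phase, the last terms are strictly increasing in $i$. Before a round $j\le N$, they differ by less than $2H+(j-1)(k-1)\le L_j$. Before a round $j>N$, they differ by less than $2H+N(k-1)\le L_j$. Every step in round $j$ has length at least $L_j$. Hence the terms created in a round are distinct and exceed all earlier terms.

At the start of the adjusting phase, the last terms of consecutive chains differ by more than $N$, and all other terms lie below the last term of chain $1$. Since $\delta_i\le N$, this phase creates no repetition either.

Before the final round, the largest term is $p+\eta_k-L_{2N}<p$. This proves Property 1. Adding all step lengths gives
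$$kp+\sum_i(\eta_i-\sigma_i)=\sum_i\delta_i+\sum_{h=2H}^{2H+r-1}h=\frac{r^2}{2}+O(H^6),$$
which completes the proof of Property 3. ∎

The chains have $\sum_{h\ge1}\ell_h=O(H^5)$ steps in total. Define
$$\ell_0=p-1-t-\sum_{h\ge1}\ell_h.$$
Since $p=\Theta(H^9)$ and $t$ is large, we have
$$\ell_0>\ell_1>\dots>\ell_{H-1}=2. \tag{4}$$

### 3.3 The Reduction

*Proof of Theorem 1.* We build a tree $T$, rooted at a vertex $u_0$, as follows.

- The children of $u_0$ are the hub $s$, the blocker $g$, a selector $x_a$ for each $a\in A$, a selector $y_j$ for each $j\in[t]\setminus B$, and $\ell_0$ leaves.
- For each $h\in[2H+r-1]$, add a vertex $u_h$ with $\ell_h$ leaves as its children. The parent of $u_h$ is
  - $x_a$, if $h=\beta_0+a$ with $a\in A$;
  - $y_j$, if $h=\beta_j$ with $j\in[t]\setminus B$;
  - $g$, if $h\in D\cup[H,2H-1]$;
  - $s$, in all other cases.
- Give $s$ one further child $u^*$, which has a single leaf as its child. Also attach $k(p+2)$ leaves to $s$.

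The tree has $O(H^{10})$ vertices and can be built in polynomial time. It has four levels, so its diameter is at most 6 and its tree-depth is at most 4.

Let $U$ be the color class of $u_0$, and $V$ that of $s$. Then
$$|V|=p+2,\qquad M=|U|-1=2H+r+k(p+2)>k|V|.$$
The vertices of $U$ not adjacent to $s$ are $u_{\eta_1},\dots,u_{\eta_k}$, so $k$ has the same meaning as in Section 3.1.

In $U$, the positive weights are $w(u_0)=\ell_0+t+1$, $w(u_h)=\ell_h$ for $h\ge1$, and $w(u^*)=1$. In $V\setminus\{s\}$, the blocker has weight $k-t\ge2$, each of the $t$ selectors has weight $1$, and all other vertices are leaves.

We first record the count that will make the construction tight. Put
$$Y_0=\sum_{h\ge1}h\ell_h,\qquad Z_0=\frac{t(t+1)}2.$$

**Claim 5.** *We have $Y_0+Z_0=kp$.*

*Proof.* The total length of all steps is $Y_0$, so $kp=Y_0+\sum_i(\sigma_i-\eta_i)$. By the definitions of $R$ and $X$,
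$$\sum_i(\sigma_i-\eta_i)=\sum_{c\in C}c-\sum_{a\in A}a+\sum_{j\in[t]\setminus B}j=\sum_{b\in B}b+\sum_{j\in[t]\setminus B}j=Z_0.\qquad\lhd$$

**Claim 6.** *If $(A,B,C)$ is a yes-instance, then $T$ has a perfect ranking.*

*Proof.* Let $\varphi$ be a solution. In $U$, give rank $h$ to $u_h$, ranks $[2H+r,M-1]$ to the leaves of $s$, and rank $M$ to $u^*$. In $V$, set
$$\rho(g)=0,\qquad \rho(x_a)=\varphi(a),\qquad \rho(y_j)=j,\qquad \rho(s)=p,$$
and give rank $p+1$ to the leaf of $u^*$. For each step of a chain, say from $y$ to $y+h$, give rank $y$ to a new leaf of $u_h$. By Lemma 4, these ranks are distinct, lie in $[t+1,p-1]$, and account for all leaves of the vertices $u_h$ with $h\ge1$. The remaining $\ell_0$ ranks in $[t+1,p-1]$ go to the leaves of $u_0$.

We verify that every slot in $[0,m-1]=[0,p+M+1]$ is used.

- The edges from $u_0$ to the blocker and the selectors use $[0,t]$.
- The edges from the blocker to its children use $D\cup[H,2H-1]$. Since $\varphi$ is a solution, the edges from the selectors to their children use $R$. Together these are the first terms of the chains.
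- The leaf edge corresponding to a step from $y$ to $y+h$ has slot $y+h$. These edges use all other terms of the chains, including $p+\eta_1,\dots,p+\eta_k$.
- A number in $[t+1,p-1]$ that lies on no chain is the rank of a leaf of $u_0$, and is also the slot of that leaf's edge.
- The edges at $s$ use all of $[p,p+M]$ except $p+\eta_1,\dots,p+\eta_k$.
- The leaf edge of $u^*$ uses $p+M+1$.

Thus the ranking is perfect. ◁

For the converse, fix a perfect ranking $\rho$ of $T$ and use the notation of Section 3.1. Any two slots of edges at $u_0$ differ by less than $|V|\le M$. Therefore $u_0$ cannot be incident with both an early slot and a late slot. After reversing $\rho$ if necessary, we may assume that no edge at $u_0$ has a late slot.

**Claim 7.** *The blocker and all selectors are early.*

*Proof.* An edge from $u_0$ to a late vertex has a slot greater than $\pi$, which must then be central. By Lemma 3, there are at most $k$ such edges. Only $1+\sum_{h\ge1}\ell_h=O(H^5)$ vertices of $V$ are not adjacent to $u_0$. It follows that $q=O(H^5)$.

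Consider the $r$ edges joining $u_h$ to its leaf, for $h\in[2H,2H+r-1]$. At most $k$ of them have central slots. Let $e_1$ of them have early slots and $e_2$ have late slots.

If such an edge $uv$, with $u\in U$, has a late slot, then $v$ is late and $d(v)>M-\rho(u)$. The edge contributes $M-\rho(u)$ to the left side of (3). These contributions are distinct nonnegative integers, while the right side is at most $kq$. Hence
$$\binom{e_2}2\le kq=O(H^6).$$
This gives $e_2=O(H^3)$, and so $e_1\ge r-O(H^3)$.

Similarly, an edge with an early slot contributes $\rho(u)$ to the left side of (2). Let $k'$ be the total weight of the early vertices. Since $\pi\le p+1$, we obtain
$$k'(p+1)\ \ge\ \binom{e_1}2\ \ge\ \frac{r^2}2-O(H^8).$$
On the other hand, Lemma 4 gives
$$(k-1)(p+1)\le kp-p+k=\frac{r^2}2-\Omega(H^9).$$
As $t$ is large, $k'>k-1$. The weights in $V\setminus\{s\}$ add up to $k$, so every vertex of positive weight in this set is early. ◁

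Let $\hat u$ be the vertex of $U$ with rank $M$, and define
$$Y=\sum_{u\in U\setminus\{\hat u\}}w(u)\rho(u),\qquad Z=\sum_{v\in V\setminus\{s\}}w(v)\rho(v).$$

**Claim 8.** *We have $w(\hat u)=q$ and $Y+Z=Y_0+Z_0-k(q-1)$.*

*Proof.* By Claim 7, all late vertices are leaves, so the right side of (3) vanishes. Since $d(v)\ge1$ for a late vertex $v$, each late vertex is adjacent to $\hat u$. The vertex $\hat u$ also has a neighbor that is not a leaf, because $T$ is not a star. Thus $w(\hat u)\ge q$.

Identity (1) can be written as
$$Y+Z+(w(\hat u)-q)M=k\pi.$$
Since $k\pi<M$, we must have $w(\hat u)=q$. Now substitute $\pi=p+1-q$ and apply Claim 5. ◁

**Claim 9.** *We have $q=1$.*

*Proof.* By rearrangement, $Z\ge Z_0$. Claim 8 therefore gives
$$Y\le Y_0-k(q-1). \tag{5}$$
Let $W$ be the multiset of positive weights in $U\setminus\{u^*\}$. It consists of $H$ distinct weights that are at least $2$, and $H+r$ weights equal to $1$. By (4) and rearrangement, the minimum weighted rank sum for $W$ is $Y_0$.

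Suppose that $q=0$. Then $w(\hat u)=0$, so the positive weights in $U\setminus\{\hat u\}$ are those of $W$ and one additional $1$. Hence $Y\ge Y_0+2H+r>Y_0+k$, contrary to (5).

Suppose that $q\ge2$. The positive weights in $U\setminus\{\hat u\}$ are then obtained from $W$ by lowering the weight $q$ to $1$. In an optimal arrangement of this new multiset, the item of rank $H-1$ has weight $1$. Raising its weight to $q$ produces an arrangement of $W$ and adds $(H-1)(q-1)$ to the sum. Consequently,
$$Y\ge Y_0-(H-1)(q-1).$$
Since $k\ge H$, this again contradicts (5). ◁

**Claim 10.** *We have $\rho(u_h)=h$ for every $h\in[0,H-1]$. The blocker has rank $0$, and the selectors have the ranks in $[t]$.*

*Proof.* By Claims 8 and 9, $w(\hat u)=1$ and $Y+Z=Y_0+Z_0$. The positive weights in $U\setminus\{\hat u\}$ form the multiset $W$, so $Y\ge Y_0$. Since also $Z\ge Z_0$, both inequalities are equalities.

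By the equality case of rearrangement, the vertices of positive weight in each of $U\setminus\{\hat u\}$ and $V\setminus\{s\}$ occupy the initial ranks, in nonincreasing order of weight. In the first set, $u_0,\dots,u_{H-1}$ have the $H$ largest weights, and these are strictly decreasing by (4). In the second set, the blocker is heavier than the selectors, and all other weights are zero. ◁

**Claim 11.** *The instance $(A,B,C)$ is a yes-instance.*

*Proof.* By Claim 10, the edge $gu_h$ has slot $h$ for each $h\in D$. No edge at a selector can use one of these slots.

Let $j\in[t]\setminus B$. The edge from $y_j$ to its child has slot $\beta_j+\rho(y_j)$, where $\rho(y_j)\in[t]$. This slot lies in $D$ unless $\rho(y_j)=j$. The selectors $y_j$ therefore take exactly the ranks in $[t]\setminus B$, and $\varphi(a)=\rho(x_a)$ is a bijection from $A$ to $B$.

The edge from $x_a$ to its child has slot $\beta_0+a+\varphi(a)$. The number $a+\varphi(a)$ is odd and lies in $[2t]$. Since the slot is not in $D$, we have $a+\varphi(a)\in C$. These $n$ slots are distinct, so $\{a+\varphi(a):a\in A\}=C$. ◁

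Claims 6 and 11, together with Lemma 2, prove Theorem 1. ∎

## 4 Limits of the Hardness Result

We now consider how far the restrictions in Theorem 1 can be tightened. The first statement is known [15, 11]. We include a proof because it is the case $k=0$ of the count used above.

**Proposition 12.** *A tree of diameter at most 4 has an α-labeling if and only if it is a caterpillar.*

*Proof.* Every caterpillar has an α-labeling [15]. Conversely, take a perfect ranking, and let $s$ be a vertex within distance two of all others. Name the color classes so that $s\in V$. All other vertices of $V$ are leaves, so the right sides of (2) and (3) vanish. Each of these leaves is therefore adjacent to the vertex of $U$ of rank $0$ or to the one of rank $M$. Thus at most two neighbors of $s$ are not leaves, and the tree is a caterpillar. ∎

The *vertex integrity* of a graph is the least $\kappa$ for which some vertex set $S$ satisfies $|S|+|K|\le\kappa$ for every component $K$ left after deleting $S$. Bounding it is more restrictive than bounding tree-depth, and for Telephone Broadcast it makes the problem tractable [8]. In our setting, a counting argument rules out NP-hardness.

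**Proposition 13.** *For every fixed $\kappa$, α-Labeling on trees of vertex integrity at most $\kappa$ is not NP-hard under polynomial-time many-one reductions, unless P = NP.*

*Proof.* Such a tree is determined up to isomorphism by the graph induced on $S$ and the number of components of each type. Here a type records a component together with its edges to $S$. The number of types is bounded in terms of $\kappa$, so the class contains only polynomially many nonisomorphic trees on $n$ vertices.

Trees have canonical forms computable in polynomial time [2]. The restricted problem therefore reduces to a sparse language, namely the set of canonical forms of its yes-instances. By Mahaney's theorem [14], no sparse language is NP-hard under many-one reductions unless P = NP. ∎

## 5 Conclusion

We have shown that recognizing trees with an α-labeling is NP-complete, already at diameter 6 and tree-depth 4. Three questions remain.

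First, what is the complexity for trees of diameter 5? Our reduction fixes the ranks of the selectors' children by attaching leaves to them, and this uses all four levels of the tree.

Second, is the problem fixed-parameter tractable when parameterized by vertex integrity? Proposition 13 excludes NP-hardness for each fixed value unless P = NP, but it gives no algorithm.

Finally, the proof depends on a hub adjacent to almost all of one color class. It says nothing about trees of bounded degree, where a simple characterization may still exist.
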